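\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{fullpage}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\epsilon}{\varepsilon}

\title{Online Max-min Fair Allocation by Conservation of Money}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Indivisible items arrive online and must be divided among $n$ agents with additive valuations.
Kawase and Sumita proved that a deterministic polynomial-time algorithm can give every agent a $(1-\epsilon)/n$ fraction of her total value, up to an additive loss of $(n!)^2/\epsilon^n$.
This determines the asymptotic competitive ratio of max-min fair allocation under adversarial arrival.
We prove their theorem in a few lines, with loss $(\ln n)/\epsilon$.
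Each item is auctioned for artificial money, and the price is shared equally.
The analysis uses only Bernoulli's inequality and the fact that nobody can own more money than there is.
Small changes to the auction handle an unknown bound on the values, or attain the ratio $1/n$ exactly.
We also give a short proof of their theorem for i.i.d.\ arrival, without linear programming or discretization.
\end{abstract}

\section{Introduction}
This paper concerns the online division of indivisible items for the benefit of the worst-off agent.
We begin with an example of Kawase and Sumita~\cite{KS}, in which Alice and Bob share a stream of snacks (Table~\ref{tbl:example}).
Bob gets nothing if every snack goes to whoever likes it more, and he gets little if the two take turns.
Instead, give each of them one coin.
For a snack of value $v$, each bids a $v/2$ fraction of his or her money.
The higher bidder eats the snack and pays the bid, which is then split between the two.
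As Alice eats, Bob grows richer, and he soon wins the snacks that matter to him.
Alice ends with value $3.4$ out of $4.9$, and Bob with $1.3$ out of $2.1$.
We show that this rule works in general: an agent who fell far below her fair share would own more coins than exist.

\begin{table}[htb]
\centering
\caption{The auction on the example of~\cite{KS}. Bids are rounded, and winning bids are in bold.}\label{tbl:example}
\tabcolsep=2mm
\begin{tabular}{l|cccccc}
\toprule
 & 1 & 2 & 3 & 4 & 5 & 6\\\midrule
Alice's value & 0.7 & 1.0 & 0.8 & 0.9 & 0.7 & 0.8\\
Bob's value & 0.5 & 0.1 & 0.7 & 0.2 & 0.6 & 0.0\\\midrule
Alice's bid & \textbf{0.35} & \textbf{0.41} & 0.25 & \textbf{0.39} & 0.23 & \textbf{0.35}\\
Bob's bid & 0.25 & 0.06 & \textbf{0.48} & 0.11 & \textbf{0.40} & 0.00\\
\bottomrule
\end{tabular}
\end{table}

Formally, there are agents $N=\{1,\dots,n\}$ and items $M=\{e_1,\dots,e_m\}$, indexed in order of arrival.
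The number $m$ is unknown.
An arriving item $e$ reveals its value $v_i(e)\in[0,1]$ to each agent $i$ and must be assigned at once and for good.
We write $v_i(X)=\sum_{e\in X}v_i(e)$ and $M^{(j)}=\{e_1,\dots,e_j\}$, and we let $A_i$ be the final bundle of agent $i$.
The \emph{online max-min fair allocation problem} asks to maximize $\min_i v_i(A_i)$.
The value vectors are either arbitrary (\emph{adversarial arrival}) or independent samples from one unknown distribution (\emph{i.i.d.\ arrival}).

\subsection{Related work}
Kawase and Sumita~\cite{KS} showed that the best asymptotic competitive ratio is $1/n$ for adversarial arrival and $1$ for i.i.d.\ arrival.
Their adversarial algorithm rounds the values, ranks the agents for each item, and keeps a counter for every ranking and every prefix of a rounded value vector.
Their i.i.d.\ algorithm uses exponential weights, following Devanur et al.~\cite{DJSW}, and is analyzed through a discretized linear program.
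Hajiaghayi et al.~\cite{HKPS} later treated the random order model.

Another line of work chooses each recipient so as to control a potential function.
Benad\`e et al.~\cite{BKPP} used an exponential potential to bound envy, and Kahana et al.~\cite{KSH} bounded the deficit from the proportional share; both bounds grow with the number of items.
For approximate proportionality up to one item, Neoh and Teh~\cite{NT}, Du and Sun~\cite{DS}, and Biburger et al.~\cite{BMS} use potentials that include exponential and reciprocal ones.
The closest to our setting is that of Du and Sun, which is exponential in the normalized deficits from a $1/(4n)$ share.

The ingredients of our auction come from other areas.
In the two-player Richman games of Lazarus et al.~\cite{LLPSU}, the higher bidder pays the opponent.
Avni, Jecker, and \v{Z}ikeli\'c~\cite{AJZ} gave simple strategies for the mean-payoff version, in which a player bids a fraction of her current budget and the boundedness of the budget bounds her accumulated loss.
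Our Lemma~\ref{lem:growth} is an $n$-agent counterpart of that argument.
Returning payments to the whole population is a feature of karma mechanisms~\cite{EBCDF}.
Our use of Bernoulli's inequality is the familiar one from the multiplicative weights method~\cite{AHK}.
Our contribution is to show that these ingredients give the theorem of~\cite{KS} with almost no further work.

\subsection{Our results}
Table~\ref{tbl:summary} compares our guarantees with those of~\cite{KS}.

\begin{table}[htb]
\centering
\caption{Guarantees of deterministic algorithms. Here $\eta$ is the largest value of an item.}\label{tbl:summary}
\tabcolsep=2mm
\begin{tabular}{l|ll}
\toprule
 & Kawase and Sumita & This paper\\\midrule
Adversarial: loss at ratio $(1-\epsilon)/n$ & $(n!)^2/\epsilon^n$ & $(\ln n)/\epsilon$ {\scriptsize(Thm.~\ref{thm:main})}\\
The same, with $\eta$ arbitrary and unknown & $\eta\,(n!)^2/\epsilon^n$ & $\eta\,(\ln n)/\epsilon$ {\scriptsize(Cor.~\ref{cor:scale})}\\
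I.i.d.: expected optimum sufficient for ratio $1-2\epsilon$ & $2\ln(n/\epsilon)/\epsilon^2$ & $(\ln n)/\epsilon^2$ {\scriptsize(Thm.~\ref{thm:iid})}\\
\bottomrule
\end{tabular}
\end{table}

\subsubsection{Adversarial arrival model}
Our main result is a short proof, by a different algorithm, of the guarantee in~\cite[Theorem~3]{KS} (Theorem~\ref{thm:main}).
As in that paper, the guarantee holds for every agent, and neither the number of items nor a bound on the values has to be known (Corollary~\ref{cor:scale}).
The same lemma also gives a single deterministic algorithm whose asymptotic ratio is exactly $1/n$ (Theorem~\ref{thm:exact}).
The polynomial-time deterministic algorithm of~\cite{KS} reaches that ratio when it is told the optimal value in advance.

\subsubsection{I.i.d.\ arrival model}
Here we keep the algorithm of~\cite[Theorem~4]{KS} and shorten its analysis (Theorem~\ref{thm:iid}).
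A one-line comparison with the optimal allocation replaces the linear program and the discretization.

\medskip
Section~\ref{sec:prelim} fixes notation.
Sections~\ref{sec:adv} and~\ref{sec:iid} treat the two arrival models, Section~\ref{sec:upper} recalls why $1/n$ cannot be improved, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}
For an input sequence $\sigma$, let $\ALG(\sigma)$ be the value of $\min_i v_i(A_i)$ reached by the algorithm, and let $\OPT(\sigma)$ be its maximum over all allocations.
Note that $\OPT(\sigma)\le v_i(M)$ for every $i$.
The \emph{asymptotic competitive ratio} is the limit inferior of $\E[\ALG(\sigma)]/\OPT(\sigma)$ as $\OPT(\sigma)\to\infty$.
Under i.i.d.\ arrival, $\Opt=\E[\OPT(\sigma)]$ takes the place of $\OPT(\sigma)$.

Given $\epsilon\in(0,1)$, we write $q=1-\epsilon$, so that $1+\epsilon/q=1/q$ and $\epsilon\le\ln(1/q)\le\epsilon/q$.
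We use Bernoulli's inequality in the form
\begin{equation}\label{eq:B}
1+ax\ \ge\ (1+a)^x\qquad(a>-1,\ 0\le x\le 1).
\end{equation}
It holds because the right side is convex in $x$ and the two sides agree at $x=0$ and $x=1$.

\section{Algorithms for Adversarial Arrival}\label{sec:adv}
We prove the main theorem in Section~\ref{sec:auction} and remove the parameter $\epsilon$ in Section~\ref{sec:exact}.

\subsection{Auction Algorithm}\label{sec:auction}
Algorithm~\ref{alg:auction} keeps one number for each agent $i$, her \emph{balance} $w_i$.
The money is only a bookkeeping device, and the algorithm places all bids itself.

\begin{algorithm}[htb]
\caption{Auction with shared proceeds}\label{alg:auction}
Give every agent $i$ the balance $w_i=1$\;
\ForEach{arriving item $e$}{
  Every agent $i$ bids $\epsilon\, v_i(e)\, w_i$\;
  A highest bidder receives $e$ and pays her bid\;
  The payment is shared equally among all $n$ agents, the winner included\;
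}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,1)$ and every input sequence, the allocation of Algorithm~\ref{alg:auction} satisfies
\[
v_i(A_i)\ \ge\ \frac{1-\epsilon}{n}\,v_i(M)-\frac{\ln n}{\epsilon}\qquad\text{for all }i\in N.
\]
\end{theorem}

Since $(\ln n)/\epsilon\le (n!)^2/\epsilon^n$, this contains the bound of~\cite[Theorem~3]{KS}.
Since $v_i(M)\ge\OPT(\sigma)$, the algorithm is asymptotically $(1-\epsilon)/n$-competitive.
For the proof, we follow the balance of one agent.

\begin{lemma}\label{lem:growth}
Suppose that agent $i$ starts with a positive balance and bids as in Algorithm~\ref{alg:auction} on a set $P$ of consecutive items.
Whatever the others bid, these auctions multiply her balance by at least
\[
q^{\,v_i(A_i\cap P)-q\,v_i(P)/n}.
\]
\end{lemma}
\begin{proof}
Consider an item of value $v$ to her.
If she wins it, paying multiplies her balance by
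\[
1-\epsilon v\ \ge\ q^{v}.
\]
Whether or not she wins, she then collects at least $1/n$ of her own bid.
Her balance has not risen since she placed that bid, so collecting multiplies it by at least
\[
1+\epsilon v/n\ \ge\ (1+\epsilon/q)^{qv/n}\ =\ q^{-qv/n}.
\]
Both inequalities are instances of~\eqref{eq:B}.
Multiply these factors over the items of $P$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
The balances stay positive and sum to $n$ after each auction, so none exceeds $n$.
Lemma~\ref{lem:growth} with $P=M$ therefore gives $q^{\,v_i(A_i)-q\,v_i(M)/n}\le n$.
Taking logarithms, $q\,v_i(M)/n-v_i(A_i)\le \ln n/\ln(1/q)\le(\ln n)/\epsilon$.\qed
\end{proof}

\begin{remark}
The algorithm uses $O(n)$ arithmetic operations and comparisons per item.
For rational $\epsilon$ and values, it runs exactly in polynomial time.
Indeed, the balances are at most $n$, and an auction won by $i$ multiplies their common denominator by $n$ times the denominator of $\epsilon v_i(e)$, so bit lengths grow only additively.
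\end{remark}

Kawase and Sumita observe that their algorithm needs no upper bound on the values.
One more use of~\eqref{eq:B} gives the auction this property.

\begin{corollary}\label{cor:scale}
Let the values be arbitrary nonnegative numbers with unknown maximum $\eta$.
For every $\epsilon\in(0,1)$, a deterministic polynomial-time online algorithm guarantees $v_i(A_i)\ge\frac{1-\epsilon}{n}v_i(M)-\frac{\eta\ln n}{\epsilon}$ for all $i\in N$.
\end{corollary}
\begin{proof}
Let $\eta_j$ be the largest value revealed by $e_1,\dots,e_j$.
Items that nobody values can go to anyone, so assume $\eta_1>0$ and put $\eta_0=\eta_1$.
When $e_j$ arrives, replace each balance $w_i$ by $w_i'=1+(w_i-1)\eta_{j-1}/\eta_j$, and then hold the auction with the values $v_i(e_j)/\eta_j$.
As before, bit lengths grow additively, and the balances stay positive with sum $n$.

Now follow $w_i^{\eta_j}$ in place of $w_i$.
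The replacement does not decrease it, since $(w_i')^{\eta_j}\ge w_i^{\eta_{j-1}}$ by~\eqref{eq:B}.
By Lemma~\ref{lem:growth}, the auction multiplies it by at least $q^{\,v_i(A_i\cap\{e_j\})-q\,v_i(e_j)/n}$.
Hence $q^{\,v_i(A_i)-q\,v_i(M)/n}\le n^{\eta}$, and we take logarithms.\qed
\end{proof}

We now compare the proof with the earlier approaches.
The rounding, rankings and counters of~\cite{KS} are gone, and so is the infinite series that sums their errors.
The exponential potential method of~\cite{BKPP,DS} can also be tuned to give a loss of order $(\ln n)/\epsilon$, so our emphasis is on the argument rather than on this order.
That method sets up a potential such as $\sum_i\exp(\lambda(\theta v_i(M)-v_i(A_i)))$.
Its main step is to show that some recipient keeps the potential from growing, which takes an average over recipients, an estimate of an exponential moment, and compatible choices of $\lambda$ and $\theta$.
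An implementation must then control the error in evaluating the potential.
In the auction, the total amount of money plays the part of the potential, and it is constant by construction.
Thus the main step disappears, and exponentials occur only in the analysis.

\subsection{Attaining the Ratio $1/n$}\label{sec:exact}
We return to values in $[0,1]$.
Kawase and Sumita point out an obstacle to decreasing $\epsilon$ as the objective grows: one agent may value nothing for a long time.
Lemma~\ref{lem:growth} assumes nothing about the other bids, so each agent can decrease her own $\epsilon$ at her own pace.
We combine the standard doubling trick with a summable supply of new money; Du and Sun~\cite{DS} keep a similar reserve in their potential.

\begin{theorem}\label{thm:exact}
There is a deterministic polynomial-time online algorithm such that, whenever $\OPT(\sigma)\ge3$,
\[
\ALG(\sigma)\ \ge\ \frac{\OPT(\sigma)}{n}-O\Bigl(\sqrt{\OPT(\sigma)}\,\ln\bigl(n\ln\OPT(\sigma)\bigr)\Bigr).
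\]
In particular, it is asymptotically $1/n$-competitive.
\end{theorem}
\begin{proof}
Say that $e_j$ lies in \emph{phase} $k\ge1$ of agent $i$ if $4^{k-1}\le 1+v_i(M^{(j-1)})<4^k$.
Run the auction with initial balances $0$.
When an agent enters her phase $k$, she is granted $1/k^2$ of new money, and during that phase she bids with $\epsilon=2^{-k}$.
The total amount of money stays below $2n$.

Let $P$ be phase $k$ of agent $i$.
Since values are at most $1$, we have $v_i(P)\le4^k$.
Over this phase her balance is multiplied by at most $2nk^2$, so Lemma~\ref{lem:growth} gives
\[
\frac{v_i(P)}{n}-v_i(A_i\cap P)\ \le\ 2^{-k}\,\frac{v_i(P)}{n}+2^k\ln(2nk^2)\ \le\ 2^k\bigl(1+\ln(2nk^2)\bigr).
\]
The same holds for any initial part of the phase.
Take the shortest prefix of the input that is worth at least $\OPT(\sigma)$ to $i$.
Its last item lies in a phase $K$ with $4^{K-1}\le1+\OPT(\sigma)$.
Summing over the phases of this prefix yields $v_i(A_i)\ge\OPT(\sigma)/n-2^{K+1}(1+\ln(2nK^2))$, which proves the bound.\qed
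\end{proof}

\section{Algorithm for i.i.d.\ Arrival}\label{sec:iid}
Now let the $m$ value vectors be independent samples from a distribution $\mathcal D$ on $[0,1]^n$.
Algorithm~\ref{alg:iid} is the algorithm of Kawase and Sumita, written as an auction.
The bids are as before, but the payments leave the system.

\begin{algorithm}[htb]
\caption{Auction with discarded proceeds (equivalent to~\cite[Algorithm~2]{KS})}\label{alg:iid}
Give every agent $i$ the balance $w_i=1$\;
\ForEach{arriving item $e$}{
  Every agent $i$ bids $\epsilon\, v_i(e)\, w_i$\;
  A highest bidder $h$ receives $e$, and her balance is multiplied by $q^{v_h(e)}$\;
}
\end{algorithm}

\begin{theorem}\label{thm:iid}
For every $\epsilon\in(0,1)$, Algorithm~\ref{alg:iid} satisfies $\E[\ALG(\sigma)]\ge(1-\epsilon)\Opt-(\ln n)/\epsilon$.
In particular, it is $(1-2\epsilon)$-competitive if $\Opt\ge(\ln n)/\epsilon^2$.
\end{theorem}

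We first bound the expected highest bid.
The argument is weak duality, a standard tool in online stochastic optimization (see, e.g.,~\cite{AD}), applied directly to the realized sequence.

\begin{lemma}\label{lem:price}
For any fixed $w_1,\dots,w_n\ge0$, we have $\E_{u\sim\mathcal D}[\max_i w_iu_i]\ge\frac{\Opt}{m}\sum_i w_i$.
\end{lemma}
\begin{proof}
If $A^*$ is an optimal allocation for $\sigma$, then
$\sum_{j}\max_i w_iv_i(e_j)\ge\sum_i w_iv_i(A^*_i)\ge\OPT(\sigma)\sum_i w_i$.
Take expectations and divide by $m$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:iid}]
Let $W_j$ be the total balance after $j$ items.
By~\eqref{eq:B}, each winner loses at least her bid.
The values of $e_j$ are independent of the balances before its arrival, so Lemma~\ref{lem:price} gives $\E[W_j]\le(1-\epsilon\,\Opt/m)\,\E[W_{j-1}]$.
The worst-off agent ends with balance $q^{\ALG(\sigma)}$.
Hence, by Jensen's inequality,
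\[
q^{\E[\ALG(\sigma)]}\ \le\ \E\bigl[q^{\ALG(\sigma)}\bigr]\ \le\ \E[W_m]\ \le\ n\exp(-\epsilon\,\Opt).
\]
Thus $\E[\ALG(\sigma)]\ge(\epsilon\,\Opt-\ln n)/\ln(1/q)\ge q\,\Opt-(\ln n)/\epsilon$.\qed
\end{proof}

\section{Impossibility for Adversarial Arrival}\label{sec:upper}
For completeness, we include the matching upper bound, using the instance of Kawase and Sumita.

\begin{theorem}[{\cite[Theorem~5]{KS}}]\label{thm:upper}
Under adversarial arrival, no online algorithm, even a randomized one, has asymptotic competitive ratio above $1/n$.
\end{theorem}
\begin{proof}
Present $k$ items worth $1$ to everyone.
Some agent $i$ receives at most $k/n$ of them in expectation.
Continue with $(n-1)k$ items worth $0$ to $i$ and $1$ to everyone else.
Then $\OPT(\sigma)=k$ and $\E[\ALG(\sigma)]\le k/n$, and $k$ is arbitrary.\qed
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
Both asymptotic competitive ratios of online max-min fair allocation follow from one bidding rule.
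When the proceeds are shared, money is conserved, and the ratio $1/n$ for adversarial arrival follows.
When they are discarded, money decays at a rate governed by the optimum, and the ratio $1$ for i.i.d.\ arrival follows.
We have not revisited the results of~\cite{KS} on strict competitive ratios.

For fixed $n\ge2$, the exponent $1/2$ in the loss of Theorem~\ref{thm:exact} cannot be lowered~\cite[Theorem~6]{KS}.
We leave open whether the remaining factor $\ln\ln\OPT(\sigma)$ can be removed when the optimal value is unknown.

\end{document}
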